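\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1.}\itshape}{\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Four-String Vertices Solve the Yang-Baxter Equation\\[2mm]
Exactly When They Tile a Periodic World Sheet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All solutions of the Yang-Baxter equation by four point string correlation
functions, with fixed moduli and any number of loops, are shown to be the unit
cells of a doubly periodic world sheet. Their loop numbers, increased by one,
are precisely the positive integer solutions of a bilinear equation of Hirota
type. Every four point function belongs to a solution with a rational spectral
parameter, but none is a solution by itself. The solutions without loops are
found explicitly.
\end{abstract}

A four-string vertex will mean here a connected world sheet, of any genus and
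with fixed moduli, on which two strings scatter into two. In this letter I
determine all families of such vertices whose correlation functions satisfy the
Yang-Baxter equation.

The use of the four point function of the dual resonance model as a Boltzmann
weight was proposed by Saito \cite{Saito}. He argued that the two sides of the
Yang-Baxter equation are six point functions on a torus, and are therefore equal
by duality. His motive was that string correlation functions \cite{Saito87} and
transfer matrices of solvable lattice models \cite{KLWZ} both obey Hirota's
bilinear difference equation \cite{Hirota}
\begin{eqnarray}
&&\alpha f(k_1+1,k_2,k_3)f(k_1,k_2+1,k_3+1)\nonumber\\
&&\quad+\,\beta f(k_1,k_2+1,k_3)f(k_1+1,k_2,k_3+1)\nonumber\\
&&\qquad+\,\gamma f(k_1,k_2,k_3+1)f(k_1+1,k_2+1,k_3)=0 .
\label{HBDE}
\end{eqnarray}

The duality argument is sound for amplitudes that depend only on topology, and
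Frobenius algebras are indeed known to give Yang-Baxter operators \cite{BFS}.
Korepanov and Saito \cite{KS} later related duality to the pentagon equation,
quoting the result of \cite{Saito} as established. Korepanov \cite{Kor} found an
analogue of the Veneziano amplitude for the local Yang-Baxter equation, in which
the six weights are all different. The sewing of amplitudes, as formulated by
Segal \cite{Segal}, has meanwhile been proved even for interacting theories
\cite{GKRV}.

These works leave one question open. The two tori have moduli, and duality
equates the two functions only if the moduli agree. I will show that they never
agree when the three vertices are equal, so that the claim of \cite{Saito} needs
a condition. Theorem 1 gives the necessary and sufficient condition for vertices
of all genera. Theorem 2 determines the possible genera and puts every vertex
into an infinite family of solutions. Theorem 3 lists the solutions of genus
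zero, the case considered in \cite{Saito}.

I first fix the amplitudes. A {\it world sheet} is a compact Riemann surface
whose boundary circles are labelled and smoothly parametrized by
$\sigma\in{\mathbb R}/2\pi{\mathbb Z}$. A circle is incoming if the surface lies
to its left, and outgoing otherwise. Sewing identifies an outgoing circle with an
incoming one at equal $\sigma$, and the complex structure extends uniquely across
the seam. Isomorphisms are holomorphic and preserve labels and parametrizations.
I call {\it rigidity} the following form of the identity theorem: two holomorphic
maps of a connected world sheet coincide if they agree on one boundary circle.

Let $\phi$ denote the values of one string coordinate on the boundary of a world
sheet $X$. Further space-time directions only contribute identical factors. The
Dirichlet integral of the harmonic extension of $\phi$ is
$E_X(\phi)=\langle\phi,D_X\phi\rangle$, where the bracket is that of
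$L^2(d\sigma)$ and $D_X$ is the Dirichlet-to-Neumann operator. For the unit disc
this operator is $\Lambda:e^{in\sigma}\mapsto|n|e^{in\sigma}$. The difference
$D_X-\Lambda$ has a smooth kernel. Indeed $X$ is conformally a round annulus near
each circle, and the kernel $-1/(4\pi\sin^2\frac{\sigma-\sigma'}{2})$ of
$\Lambda$ changes by a smooth function under reparametrization.

For each string let $\mu$ be the Lebesgue measure of the zero mode times the
normalized Gaussian measure of the other modes with weight
$e^{-\langle\phi,\Lambda\phi\rangle}$. As in \cite{GKRV}, the free amplitude is,
up to normalization, the positive kernel
\begin{equation}
A_X(\phi)=\exp\left[-\tfrac12\langle\phi,(D_X-\Lambda)\phi\rangle\right],
\label{A}
\end{equation}
which is continuous on distributions. In terms of momentum distributions
$K=(K_j)$ it reads
\begin{equation}
\int A_X(\phi)\,e^{i\langle K,\phi\rangle}d\mu(\phi)\ \propto\
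\delta\Bigl(\sum_j\oint K_j\,d\sigma\Bigr)
\exp\left[-\tfrac12\langle K,(D_X+\Lambda)^{-1}K\rangle\right].
\label{K}
\end{equation}
Here $(D_X+\Lambda)^{-1}$ is the Green function, restricted to the circles, of the
closed surface $\hat X$ obtained by sewing a unit disc to each circle. Thus
(\ref{K}) is the correlation function of vertex operators spread along the
contours that bound $X$, up to their normal ordering. In \cite{Saito} such
functions are written with one set of oscillators, and the measure for the sum
over intermediate strings is left implicit. I keep both chiralities, so that this
sum is the integral with $\mu$.

Two known properties of (\ref{A}) are needed. The first is the sewing rule, and
the second is a case of the uniqueness theorem of \cite{LU,Bel}. I include short
proofs.

\begin{statement}{Lemma 1}
Let a connected $X$ be obtained by sewing pairs of circles of a possibly
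disconnected $Y$. If $X$ has a boundary, then for all $\phi$
$$\int A_Y(\phi,\psi,\psi)\,d\mu(\psi)=Z\,A_X(\phi),\qquad 0<Z<\infty ,$$
where $\psi$ is the field on the seams and $Z$ is constant. If $X$ is closed, the
integral per unit length of the common zero mode is finite and positive.
\end{statement}

Let $\psi_*$ be the restriction to the seams of the harmonic extension of $\phi$
to $X$. It is smooth, and the Dirichlet principle gives
$$E_Y(\phi,\psi_*+\eta,\psi_*+\eta)=E_X(\phi)+E_Y(0,\eta,\eta).$$
After subtraction of $\langle\phi,\Lambda\phi\rangle$ this extends by continuity
to distributions $\phi$. Each seam occurs twice in $A_Y$, so the terms
$\langle\psi,\Lambda\psi\rangle$ in $A_Y$ and in $\mu$ compensate each other. The
Cameron-Martin shift $\psi=\psi_*+\eta$ therefore gives the formula, with
$Z=\int A_Y(0,\eta,\eta)d\mu(\eta)$. The form $E_Y(0,\eta,\eta)$ is $2\Lambda$
plus a smooth kernel. It is positive except at $\eta=0$, or at a common constant
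if $X$ is closed. Hence $Z$ is given by a convergent Gaussian integral over zero
modes and a nonzero Fredholm determinant. This proves the lemma.

\begin{statement}{Lemma 2}
Let $X$ and $X'$ be connected and have the same nonempty list of incoming and
outgoing circles. If $A_X$ and $A_{X'}$ are proportional, then $X$ and $X'$ are
isomorphic.
\end{statement}

The hypothesis gives $D_X=D_{X'}$. Let $z_j$ be the coordinate in the $j$-th disc
of $\hat X$, and $q_j$ its centre. For $k\ge1$ let $H_k$ be a complex harmonic
function on $\hat X\setminus\{q_1\}$ with $H_k-z_1^{-k}$ regular at $q_1$. In each
disc $H_k$ is the harmonic extension of its boundary values $\phi$, with
$z_1^{-k}-\bar z_1^{\,k}$ added in the first disc. Matching normal derivatives
shows that $(D_X+\Lambda)\phi$ equals $2kz_1^{-k}$ on the first circle and
vanishes on the others. This fixes $\phi$ up to a constant. So $D_X$ determines,
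in every disc, the meromorphic differential $\omega_k=\partial H_k$, whose only
pole is at $q_1$ and has order $k+1$.

The function $r_k=\omega_k/\omega_1$ has a pole of order $k-1$ at $q_1$, while its
other poles have orders bounded independently of $k$. These functions generate
the field of meromorphic functions on $\hat X$. Otherwise they would all factor
through a map of degree greater than one onto another compact surface. This map
is unramified at $q_1$, since $r_2$ has a simple pole there. The fibre of $q_1$
would then contain a second point, at which $r_k$ has a pole of order at least
$k-1$ for every $k$. That is impossible.

The same holds for the functions $r_k'$ on $\hat X'$. Laurent expansion at $q_1$
thus identifies the two function fields, and gives a biholomorphic map
$\hat X\to\hat X'$ matching $r_k$ with $r_k'$. Their expansions agree at every
$q_j$, so this map is the identity in each coordinate $z_j$. It restricts to the
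required isomorphism.

We can now formulate the problem. Let $U$ be a totally ordered set of rapidities
with at least three elements. For each $u<v$ let $\Sigma_{uv}$ be a four-string
vertex, with incoming strings $(u,v)$ and outgoing strings $(v,u)$, and put
$R_{uv}=A_{\Sigma_{uv}}$. No regularity in $u$ or $v$ is assumed. The Yang-Baxter
equation is
\begin{equation}
(R_{vw}\otimes1)(1\otimes R_{uw})(R_{uv}\otimes1)
=(1\otimes R_{uv})(R_{uw}\otimes1)(1\otimes R_{vw})
\label{YB}
\end{equation}
for all $u<v<w$, the products being integrals of kernels with $\mu$. Nonzero
constant factors in the $R_{uv}$ do not affect it.

By the lemmas, the two sides of (\ref{YB}) are proportional if and only if the two
sewn world sheets are isomorphic. The ratio is then equal to one. To see this, sew
each outgoing string to the incoming string of the same rapidity. Every string now
runs in a closed loop through just two vertices, so the two sides become the same
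integral. By Lemma 1 its value per unit zero mode is finite and nonzero. Hence
{\it (\ref{YB}) is equivalent to the isomorphism of its two world sheets}, and
allowing a scalar factor in it gives no further solutions.

A {\it periodic world sheet} will mean a Riemann surface $S$ with commuting
automorphisms $t_u$ and parametrized simple closed curves $c_u$, $u\in U$, with the
following property. For each $u<v$, $S$ contains a four-string vertex
$\Sigma_{uv}$ with
\begin{equation}
\mbox{incoming circles }(c_u,\ t_uc_v),\qquad
\mbox{outgoing circles }(c_v,\ t_vc_u),
\label{cell}
\end{equation}
and $S$ is the surface obtained by sewing the copies $t_u^mt_v^n\Sigma_{uv}$,
$(m,n)\in{\mathbb Z}^2$, to their neighbours on the square lattice. These copies
are its {\it cells}. Thus one and the same surface is tiled in a different way for
each pair of rapidities.

\begin{statement}{Theorem 1}
The functions $R_{uv}$ satisfy (\ref{YB}) if and only if the vertices
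$\Sigma_{uv}$ are isomorphic to the cells (\ref{cell}) of a periodic world sheet.
\end{statement}

Suppose first that $S$ is given. The row of circles $\ell_u=\bigcup_m t_u^mc_u$
divides it into a left side $S_u^+$ and a right side $S_u^-$, both invariant under
$t_u$. From (\ref{cell}) we read off
\begin{equation}
t_vS_u^+\subsetneq S_u^+\quad(v>u),\qquad\quad
t_vS_u^-\subsetneq S_u^-\quad(v<u).
\label{sides}
\end{equation}
For $u<v<w$ consider
$$Y=\Sigma_{uv}\cup t_v\Sigma_{uw}\cup\Sigma_{vw},\qquad
Y'=t_u\Sigma_{vw}\cup\Sigma_{uw}\cup t_w\Sigma_{uv}.$$
They are drawn below, with a segment for each circle.

\begin{center}\unitlength 1mm
\begin{picture}(100,44)(0,-2)
\multiput(5,3)(55,0){2}{\line(1,0){18}}
\multiput(23,3)(55,0){2}{\line(1,1){18}}
\multiput(41,21)(55,0){2}{\line(0,1){18}}
\multiput(5,3)(55,0){2}{\line(0,1){18}}
\multiput(5,21)(55,0){2}{\line(1,1){18}}
\multiput(23,39)(55,0){2}{\line(1,0){18}}
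\put(5,3){\line(1,1){18}}\put(23,21){\line(1,0){18}}\put(23,21){\line(0,1){18}}
\put(78,3){\line(0,1){18}}\put(60,21){\line(1,0){18}}\put(78,21){\line(1,1){18}}
\put(23,12){\makebox(0,0){$\Sigma_{uv}$}}
\put(32,30){\makebox(0,0){$t_v\Sigma_{uw}$}}
\put(14,21){\makebox(0,0){$\Sigma_{vw}$}}
\put(87,21){\makebox(0,0){$t_u\Sigma_{vw}$}}
\put(69,12){\makebox(0,0){$\Sigma_{uw}$}}
\put(78,30){\makebox(0,0){$t_w\Sigma_{uv}$}}
\multiput(14,0)(55,0){2}{\makebox(0,0){$c_u$}}
\multiput(1.5,12)(55,0){2}{\makebox(0,0){$c_w$}}
\put(50,21){\makebox(0,0){$=$}}
\end{picture}
\end{center}

Any two pieces of $Y$ share a circle which is outgoing for one and incoming for the
other. They lie on opposite sides of the translated row through this circle, and
meet that row nowhere else. So they intersect in this circle only, and $Y$ is the
world sheet of the left side of (\ref{YB}). Likewise $Y'$ is that of the right
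side. Both have the incoming circles $(c_u,\,t_uc_v,\,t_ut_vc_w)$ and the outgoing
circles $(c_w,\,t_wc_v,\,t_vt_wc_u)$. Remove these six circles from $S$. Then $Y$
and $Y'$ are both the closure of the component adjoining $c_u$ on the left. Hence
$Y=Y'$, and (\ref{YB}) holds.

For the converse I construct $S$ from a solution. The bookkeeping is that of
Baxter's $Z$-invariance \cite{Baxter}, with rhombic tilings described by reduced
words \cite{Eln}. Take the lattice generated by one unit vector for each
$u\in U$. A {\it box} $B$ consists of the lattice points between two corners
$a\le b$ that differ in at least two coordinates. A {\it path} in $B$ leads from
$a$ to $b$ by positive unit steps, and so is a word in the alphabet $U$. A
{\it move} replaces adjacent letters $uv$, $u<v$, by $vu$. A {\it sweep} is a
sequence of moves from the increasing word to the decreasing word. Every sequence
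of moves extends to a sweep.

Sewing one $\Sigma_{uv}$ for each move of a sweep gives a world sheet. It is
connected, because every letter passes every different letter. Each lattice edge
met by the sweep gives a parametrized circle on it.

A sequence of moves never exchanges equal letters, and exchanges no pair twice. It
is therefore a reduced word for a permutation fixed by its first and last paths,
and every reduced word for that permutation is a sequence of moves. By Matsumoto's
theorem \cite{Mat}, any two reduced words for a permutation are connected by
commutations of distant transpositions and by braid relations. Here a braid
relation replaces one side of (\ref{YB}) by the other. All sweeps of $B$ thus give
isomorphic world sheets. The isomorphisms are unique by rigidity, and we obtain a
single world sheet $X_B$.

The circle of a lattice edge in $X_B$ does not depend on the sweep. For two sweeps
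through the same path, apply Matsumoto's theorem separately before and after that
path. If two paths contain the same edge, sort the letters in front of the edge,
and those behind it, into increasing order. Both give the same path, from which
each is reached by moves that leave the edge alone.

Let $B\subset B'$. A sweep of $B$, with fixed words added in front and behind,
extends to a sweep of $B'$ and so embeds $X_B$ in $X_{B'}$. On the incoming circles
this embedding is independent of all choices. By rigidity it is so everywhere, and
hence it respects the circles of all edges of $B$. If $B'$ exceeds $B$ at both ends
in two directions, no edge of $B$ lies on the increasing or the decreasing path of
$B'$. Then $X_B$ lies in the interior of $X_{B'}$. The union
$$S=\bigcup_B X_B$$
is therefore a connected Riemann surface without boundary. The unit translations of
the lattice act on it by commuting automorphisms $t_u$. Let $c_u$ be the circle of
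the edge leaving the origin in the direction $u$. The box consisting of one
plaquette at the origin embeds $\Sigma_{uv}$ with the boundary (\ref{cell}).

It remains to prove that the copies $t_u^mt_v^n\Sigma_{uv}$ fill $S$. Finitely many
of them always lie in some $X_B$ with $B$ two-dimensional, and this is a rectangular
block of the square lattice. So they are sewn as required, their union is open, and
the automorphisms $t_u^mt_v^n$ are distinct. Large blocks have genus greater than
one, so $\pi_1(S)$ is not abelian. The automorphism group of such a Riemann surface
acts properly discontinuously \cite{FK}. The copies are therefore locally finite,
and their union is also closed. It is all of $S$, and Theorem 1 is proved.

I turn next to the existence of solutions, which is where a bilinear equation
enters. Let $h_{uv}$ be the genus of $\Sigma_{uv}$, that is, its number of loops,
and put
$$N_{uv}=h_{uv}+1=-\tfrac12\chi(\Sigma_{uv}).$$

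\begin{statement}{Theorem 2}
Positive integers $N_{uv}$, $u<v$, come from a solution of (\ref{YB}) if and only if
\begin{equation}
N_{ux}N_{vw}-N_{vx}N_{uw}+N_{wx}N_{uv}=0\qquad\mbox{for all }u<v<w<x .
\label{Pl}
\end{equation}
Moreover, every four-string vertex, of any genus $h$ and with any moduli, is the
member $\Sigma_{0\infty}$ of a solution with $U={\mathbb Q}\cup\{\infty\}$ and
$$N_{p/q,\;p'/q'}=(h+1)(p'q-pq').$$
The fractions are in lowest terms, with positive denominators except for
$\infty=1/0$.
\end{statement}

The Pl\"ucker relation (\ref{Pl}) is (\ref{HBDE}) on a single octahedron, the Toda
atom of \cite{Saito}, with $(\alpha,\beta,\gamma)=(1,-1,1)$. Unlike the coefficients
used there, these do not add up to zero, so a nonzero constant is not a solution.

To prove necessity, let $G$ be the group generated by all the $t_u$, and let
$\Gamma_{uv}\cong{\mathbb Z}^2$ be generated by $t_u$ and $t_v$. The closed surface
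$M_{uv}=S/\Gamma_{uv}$ is $\Sigma_{uv}$ with its strings of equal rapidity sewn
together. Its genus is $N_{uv}+1\ge2$. The group $G/\Gamma_{uv}$ acts faithfully on
it and is therefore finite. So $G$ has a torsion subgroup $F$ of finite order
$\kappa$, and $G/F\cong{\mathbb Z}^2$. Let $e_u\in{\mathbb Z}^2$ be the image of
$t_u$, and write $[u,v]=\det(e_u,e_v)$. This is nonzero for $u\ne v$, and the index
of $\Gamma_{uv}$ in $G$ is $\kappa\,|[u,v]|$. In the Poincar\'e metric, which $G$
preserves, the Gauss-Bonnet formula gives
\begin{equation}
4\pi N_{uv}={\rm area}(M_{uv})=\kappa\,|[u,v]|\ {\rm area}(S/G).
\label{area}
\end{equation}
For $u<v<w$, the linear relation among $e_u,e_v,e_w$ implies
\begin{equation}
t_v^{\kappa[u,w]}=t_u^{\kappa[v,w]}\,t_w^{\kappa[u,v]} .
\label{rel}
\end{equation}
Apply both sides to $S_u^+$. By (\ref{sides}), $[u,w]$ and $[u,v]$ have the same
sign. Applying them to $S_w^-$ shows the same for $[u,w]$ and $[v,w]$. Any two pairs
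of rapidities are linked through triples, so all $[u,v]$ with $u<v$ have one sign,
which we may take positive. By (\ref{area}), $N_{uv}$ is a constant multiple of
$[u,v]$. Now (\ref{Pl}) is the Pl\"ucker identity for $2\times2$ determinants.

Conversely assume (\ref{Pl}), and extend $N$ antisymmetrically. The left side of
(\ref{Pl}) is then totally antisymmetric, so it vanishes for all indices. Fix $a<b$
in $U$. The integer vectors $f_u=(N_{au},N_{bu})$ satisfy
$\det(f_u,f_v)=N_{ab}N_{uv}$. They generate a lattice of index $N_{ab}\,d$ in
${\mathbb Z}^2$, where $d$ is the greatest common divisor of all $N_{uv}$. Their
coordinates $e_u\in{\mathbb Z}^2$ in an oriented basis of that lattice obey
\begin{equation}
N_{uv}=d\,\det(e_u,e_v).
\label{det}
\end{equation}

Take the plane and replace each point of ${\mathbb Z}^2$ by its circle of
directions. Join an upper and a lower copy of the result along these circles, and
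orient the surface by the upper copy. Choose a point $y$ of the upper copy lying on
no line through two lattice points, and attach $d-1$ handles at every point of
$y+{\mathbb Z}^2$. This gives a smooth surface $S$ on which ${\mathbb Z}^2$ acts
freely, with quotient $M$ of genus $d+1$. We fix an equivariant embedding in $S$ of
the surface without handles, punctured at $y+{\mathbb Z}^2$, and use it to draw
curves.

Let $t_u$ be the translation by $e_u$. Let $c_u$ run along the segment from $0$ to
$e_u$ on the upper copy and return along the same route on the lower one. If the
segment has lattice points in its interior, the route makes a small detour to the
left of each. The isotopy class of $c_u$ is the same for all small detours. For a
given pair $u<v$ and small enough detours, the $\Gamma_{uv}$-translates of $c_u$
and $c_v$ are disjoint. They cut $S$ into copies of the doubled parallelogram with
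sides $e_u,e_v$. This piece is connected through its corners, and has the boundary
(\ref{cell}) because $\det(e_u,e_v)>0$.

To make one choice of curves serve all pairs, lift an auxiliary hyperbolic metric
from $M$ to $S$, and replace each $c_u$ by the unique closed geodesic in its free
homotopy class. In $M_{uv}$ the original $c_u$ and $c_v$ are disjoint simple curves
whose union does not separate. They are thus essential and not isotopic. The
geodesics of such curves are simple and disjoint, and are reached by an isotopy of
the surface \cite{FM}. This isotopy lifts to $S$ and commutes with $\Gamma_{uv}$.
So the geodesics have the required tiling property for every pair.

Now give $M$ any complex structure and the $c_u$ any parametrizations, compatible
with the orientations. Then $S$ is a periodic world sheet, and its cells solve
(\ref{YB}) by Theorem 1. Since $M_{uv}$ is an unramified cover of $M$ of degree
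$\det(e_u,e_v)$, and $\chi(M)=-2d$, their genera are given by (\ref{det}).

For the last assertion let $\Sigma$ be the given vertex. Take $d=h+1$ and
$e_{p/q}=(q,p)$, so that $M_{0\infty}=M$. Cut along $c_0$ and $c_\infty$, this
surface has the topological type of $\Sigma$. Hence an orientation preserving
diffeomorphism maps $M$ onto $\Sigma$ with its strings sewn in pairs, and takes
$c_0,c_\infty$ to the two oriented seams. Choose the complex structure of $M$ and
the parametrizations of these two curves by pulling back. Then
$\Sigma_{0\infty}\cong\Sigma$, which completes the proof.

\begin{statement}{Corollary}
No four-string vertex satisfies (\ref{YB}) with all three $R$'s equal. A solution
whose vertices have a common genus has exactly three rapidities. In every solution
$U$ is countable, so a continuous spectral parameter is impossible.
\end{statement}

Indeed four rapidities with a common $N$ would give $N^2=0$ in (\ref{Pl}), and a
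constant solution could be used for four rapidities. The last statement holds
because the $e_u$ are distinct integer vectors.

Without loops, therefore, only a single equation (\ref{YB}) can hold. Its solutions
are built from three-string vertices, that is, spheres with three boundary circles.
I use the same letter for such a vertex and for its amplitude.

\begin{statement}{Theorem 3}
Vertices $\Sigma_{12},\Sigma_{13},\Sigma_{23}$ of genus zero satisfy (\ref{YB}) if
and only if there are three-string vertices $m:(1,3)\to2$ and $\Delta:2\to(3,1)$
such that
\begin{equation}
R_{12}\propto(m\otimes1)(1\otimes\Delta),\qquad
R_{13}\propto\Delta\,m,\qquad
R_{23}\propto(1\otimes m)(\Delta\otimes1).
\label{tree}
\end{equation}
The moduli of $m$ and $\Delta$ are arbitrary.
\end{statement}

Thus the three weights are one pair of three-string vertices, sewn along each of
the three strings in turn. If (\ref{tree}) holds, both sides of (\ref{YB}) have the
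world sheet
$$(1\otimes m\otimes1)(\Delta\otimes\Delta)(m\otimes m)(1\otimes\Delta\otimes1),$$
and the equation follows.

Conversely, take the periodic world sheet of a solution of genus zero. Each
$M_{uv}$ has genus two. By (\ref{cell}), a loop $\lambda$ in $M_{uv}$ lifts to the
deck transformation
\begin{equation}
t_v^{\,\lambda\cdot c_u}\ t_u^{-\lambda\cdot c_v},
\label{deck}
\end{equation}
where the intersection number counts crossings from right to left. An element of
$G$ commutes with $\Gamma_{uv}$, so the automorphism it induces on $M_{uv}$
preserves (\ref{deck}). It therefore fixes the homology classes of $c_u$ and $c_v$,
which span a Lagrangian plane in $H_1(M_{uv},{\mathbb R})$. The subspace fixed by an
automorphism of finite order is symplectic, as one sees by averaging. Here it must
be all of $H_1$. In genus at least two only the identity acts trivially on $H_1$
\cite{FK}. Hence $G=\Gamma_{12}=\Gamma_{13}=\Gamma_{23}$, and (\ref{rel}) becomes
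$t_2=t_1t_3$.

The curves $c_1,c_2,c_3$ are now simple and pairwise disjoint on the single surface
$M=S/G$, and $\Sigma_{uv}$ is $M$ cut along $c_u$ and $c_v$. Comparing (\ref{deck})
for the pairs $(1,2)$ and $(1,3)$ gives $c_2=c_1+c_3$ in homology. The curve $c_2$
separates the genus zero surface $\Sigma_{13}$. Call the part on its right $m$ and
the other part $\Delta$. The boundary of $m$ is null-homologous in $M$, and
$c_1,c_3$ are independent. So $m$ contains both incoming circles of $\Sigma_{13}$
and neither outgoing one. Thus $M$ consists of $m$ and $\Delta$ sewn along all three
curves. Cutting two of the curves gives (\ref{tree}), and Theorem 3 is proved.

I end with two comments. The first concerns the lattice model of \cite{Saito}. Fix
$u$ in any solution. For $v>u$ let $T_v$ be the transfer matrix obtained by sewing
$L$ copies of $R_{uv}$ into a ring along their $v$-strings. The world sheet of
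$T_{v_1}\cdots T_{v_k}$ is the part of $S$ between $\ell_u$ and $g\ell_u$, where
$g=t_{v_1}\cdots t_{v_k}$, taken modulo $t_u^L$. Together with its labelled circles,
it depends only on $g$ modulo $t_u^L$. Lemma 1 and the $L$-th power of (\ref{rel})
then give, for $u<v<w$,
\begin{equation}
T_vT_w=T_wT_v,\qquad\quad T_v^{\,\kappa L[u,w]}\ \propto\ T_w^{\,\kappa L[u,v]} .
\label{T}
\end{equation}
The constant in the first relation is one, as is seen by taking the trace per unit
zero mode. By Theorem 2, the transfer matrix built from any four point function thus
belongs to an infinite commuting family. The second relation shows, however, that any
two members have proportional powers. The Yang-Baxter equation for these weights does
not supply the independent commuting operators by which lattice models are usually
solved.

The second comment concerns the hypotheses. Once (\ref{YB}) is read as an isomorphism
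of world sheets, the three theorems are statements about Riemann surfaces alone. Their
solutions therefore satisfy (\ref{YB}), at least up to a scalar, in every conformal
field theory with a sewing rule. They are the only solutions whenever the amplitude
also determines the world sheet, as in Lemma 2. I have assumed throughout that the
contours of a vertex bound disjoint closed discs and that its moduli are fixed.
Vertices whose contours touch, and weights integrated over moduli, are not covered.

\begin{thebibliography}{99}
\bibitem{Saito} S. Saito, Dual resonance model solves the Yang-Baxter equation,
solv-int/9704008.
\bibitem{Saito87} S. Saito, String theories and Hirota's bilinear difference equation,
Phys. Rev. Lett. {\bf 59} (1987) 1798.
\bibitem{KLWZ} I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin,
Commun. Math. Phys. {\bf 188} (1997) 267.
\bibitem{Hirota} R. Hirota, J. Phys. Soc. Jpn. {\bf 50} (1981) 3785.
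\bibitem{BFS} K. I. Beidar, Y. Fong and A. Stolin, On Frobenius algebras and the
quantum Yang-Baxter equation, Trans. Amer. Math. Soc. {\bf 349} (1997) 3823.
\bibitem{KS} I. G. Korepanov and S. Saito, Finite-dimensional analogs of string
$s\leftrightarrow t$ duality and pentagon equation, solv-int/9812016.
\bibitem{Kor} I. G. Korepanov, The tetrahedral analog of Veneziano amplitude,
solv-int/9904005.
\bibitem{Segal} G. Segal, The definition of conformal field theory, in {\it Topology,
Geometry and Quantum Field Theory} (Cambridge University Press, 2004).
\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas, Segal's axioms
and bootstrap for Liouville theory, arXiv:2112.14859.
\bibitem{LU} M. Lassas and G. Uhlmann, On determining a Riemannian manifold from the
Dirichlet-to-Neumann map, Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001) 771.
\bibitem{Bel} M. I. Belishev, The Calderon problem for two-dimensional manifolds by
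the BC-method, SIAM J. Math. Anal. {\bf 35} (2003) 172.
\bibitem{Baxter} R. J. Baxter, Solvable eight-vertex model on an arbitrary planar
lattice, Phil. Trans. R. Soc. London A {\bf 289} (1978) 315.
\bibitem{Eln} S. Elnitsky, J. Combin. Theory A {\bf 77} (1997) 193.
\bibitem{Mat} H. Matsumoto, C. R. Acad. Sci. Paris {\bf 258} (1964) 3419.
\bibitem{FK} H. M. Farkas and I. Kra, {\it Riemann Surfaces}, 2nd ed. (Springer, 1992),
Chapters IV and V.
\bibitem{FM} B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups}
(Princeton University Press, 2012), Chapters 1 and 2.
\end{thebibliography}

\end{document}
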